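# Sharp entropic propagation of chaos for the Landau equation with Maxwellian molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal rate of propagation of chaos in relative entropy for the two standard particle approximations of the homogeneous Landau equation with Maxwellian molecules. For the Nanbu-type system, the relative entropy of $k\ge2$ out of $N$ particles at time $1\le t\le N$ is bounded above and below by constant multiples of $\min\{kt/N,(kt/N)^2\}$. For Kac's system it is $O(k^2/N^2)$ uniformly in time, and this order is attained. We assume only that the velocity and the logarithmic gradient of the initial density have sixteen moments.

## 1. Introduction

Let $d\ge2$, $\lambda=d-1$, $a(z)=|z|^2I-z\otimes z$ and $b(z)=\operatorname{div}a(z)=-\lambda z$. The Landau equation for Maxwellian molecules is
$$\partial_tf=\operatorname{div}\big[(a*f)\nabla f-(b*f)f\big].\tag{1.1}$$
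The initial probability density is normalized by $\int vf_0=0$ and $\int|v|^2f_0=d$. The equation is well posed [17].

For $N\ge2$ and $\kappa\in\{0,1\}$, let $V_t=(V_t^1,\dots,V_t^N)$ be the diffusion with initial law $f_0^{\otimes N}$ and generator
$$\mathcal L=\frac1N\sum_{i,j=1}^N\Big[a(v_i-v_j):\big(\nabla_i^2-\kappa\nabla_i\nabla_j\big)+2b(v_i-v_j)\cdot\nabla_i\Big].\tag{1.2}$$
For $\kappa=0$ this is the Nanbu-type system of Fontbona–Guérin–Méléard [8] and Fournier [9]. For $\kappa=1$ it is Kac's system [3], which conserves momentum and energy pathwise. Let $F_{N,k}(t)$ be the law of the first $k$ particles, and put
$$H_{N,k}(t)=H\big(F_{N,k}(t)\,|\,f_t^{\otimes k}\big)=\int F_{N,k}(t)\log\frac{F_{N,k}(t)}{f_t^{\otimes k}}.$$
This entropy is not divided by $k$.

### Previous results

Carrillo, Feng, Guo, Jabin and Wang [4] proved for $\kappa=0$ that
$$N^{-1}H_{N,N}(t)\le C(1+t)^{5/2}N^{-1/2}$$
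when $N$ is large (their proof takes $t<N$). They assume a Gaussian upper bound on $f_0$, and $|\nabla^j\log f_0|\le C(1+|v|)^j$ for $j=1,2$.

Feng, Liu and Wang [6] treated $\kappa=1$, $d=3$, with the same assumptions for $j\le3$. They obtained $N^{-1}H_{N,N}(t)\le C(1+t)^5N^{-1/2}$. If also $\int f_0^2e^{|v|^2/2}<\infty$, they obtained
$$\sup_{t\ge0}N^{-1}H_{N,N}(t)\le C_\delta N^{-1/2+\delta}\qquad(\delta>0).$$

For fixed $k$, these results give at best $H_{N,k}=O(N^{-1/2})$ and an $L^1$ error $O(N^{-1/4})$. Wasserstein estimates are in [3, 8, 9, 10]. For the Coulomb potential, which we do not treat, see [7].

The rate $k^2/N^2$ was discovered by Lacker [13] for interactions in the drift; see also [2, 14]. Grass, Guillin and Poquet [11] extended it to a class of bounded, uniformly elliptic, interacting diffusion coefficients. These results do not cover (1.2), whose diffusion matrix is unbounded and degenerate and, for $\kappa=1$, couples the noises of different particles.

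### New results

Our only hypothesis is
$$f_0\in W^{1,1}_{\rm loc}(\mathbb R^d),\qquad \int_{\{f_0>0\}}\Big(|v|^{16}+\Big|\frac{\nabla f_0}{f_0}\Big|^{16}\Big)f_0\,dv\le K.\tag{H}$$
It follows from the assumptions of [4] or [6]. It also allows polynomial tails and compact support. Throughout, $c,C>0$ depend only on $d$ and $K$.

**Theorem 1 (Nanbu-type system).** *Let $\kappa=0$ and assume (H). For $1\le k\le N$ and $0\le t\le N$, put $x=k(1+t)/N$. Then*
$$H_{N,k}(t)\le C\min\{x,x^2\}.$$
*If $k\ge2$ and $t\ge1$, then also $H_{N,k}(t)\ge c\min\{x,x^2\}$.*

**Theorem 2 (Kac's system).** *Let $\kappa=1$ and assume (H). For $1\le k\le N$,*
$$\sup_{t\ge0}H_{N,k}(t)\le C\,\frac{k^2}{N^2}.$$
*If $k\ge2$ and $\mathcal M_4(t)=\int|v|^4f_t$, then*
$$H_{N,k}(t)\ge c\,\frac{k^2}{N^2}\Big(|\mathcal M_4(t)-\mathcal M_4(0)|-\frac CN\Big)_+^2 .$$

Since $\mathcal M_4(t)\to d(d+2)$, Theorem 2 is sharp whenever $\mathcal M_4(0)\ne d(d+2)$.

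For $k=N$, the bounds of [4] and [6] on $N^{-1}H_{N,N}$ improve to $C(1+t)/N$ and $C/N$, respectively. For fixed $k$, the entropy rate improves from $N^{-1/2}$ to $N^{-2}$. By Pinsker's inequality, the $L^1$ rate improves from $N^{-1/4}$ to $N^{-1}$. In the range of its lower bound, Theorem 1 also shows that $H_{N,k}(t)\to0$ exactly when $kt=o(N)$.

### Method

Call $t$ *admissible* if $0\le t\le N$ when $\kappa=0$, and if $t\ge0$ when $\kappa=1$. All times below are admissible. Set
$$\varepsilon_t^2=\frac{1+(1-\kappa)t}{N}.$$

The mean-field coefficients depend on the fluctuation $\Phi$ of the first two empirical moments, which has size $\varepsilon_t$. The law of $k$ particles, however, only sees the conditional expectation of $\Phi$ given those particles. The main step, in Section 5, shows that this conditional expectation and its gradient have size $\sqrt k\,\varepsilon_t^2$. The $k$-particle marginal therefore solves the limit equation with an extra drift of size $k\varepsilon_t^2$. A Girsanov argument turns this into an entropy bound with no further loss in time.

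We write $\langle v\rangle=(1+|v|^2)^{1/2}$, and $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm. Inside expectations, functions of $(t,V)$ are evaluated at $(t,V_t)$. BDG and MZ denote the Burkholder–Davis–Gundy and Marcinkiewicz–Zygmund inequalities.

## 2. Preliminaries

### 2.1. The particle systems are linear

Let $\Omega_r$ run over the matrices $e_p\otimes e_q-e_q\otimes e_p$, $p<q$. Then
$$\sum_r\Omega_rz\otimes\Omega_rz=a(z),\qquad\sum_r\Omega_r^2=-\lambda I.$$
This decomposition into rotations is standard; see [4, 6, 17]. We realize (1.2) by
$$dV^i=-\frac{2\lambda}N\sum_j(V^i-V^j)\,dt+\sqrt{\frac2N}\sum_{j\ne i}\sum_r\Omega_r(V^i-V^j)\,dB^{ijr}.\tag{2.1}$$
The real Brownian motions $B^{ijr}$ are independent, except that $B^{ijr}=B^{jir}$ when $\kappa=1$.

Write (2.1) as $dV=A_0V\,dt+\sum_\nu A_\nu V\,dB^\nu$ with independent $B^\nu$. Then $V_t=M_tV_0$, where the random matrix $M_t$ is independent of $V_0$. Both $M_t$ and $M_t^{-1}$ have all moments. Direct computation gives:

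- If $\kappa=0$, then $\sum_\nu A_\nu^2=A_0$.
- If $\kappa=1$, then each $A_\nu$ is antisymmetric and $\sum_\nu A_\nu^2=2A_0$. Hence $M_t$ is orthogonal.

Define
$$m=\frac1N\sum_jv_j,\quad T=\frac1N\sum_jv_j\otimes v_j,\quad\Sigma=T-m\otimes m,\quad\theta=\operatorname{tr}T,\quad\tau=\operatorname{tr}\Sigma.$$
A superscript $\circ$ denotes the traceless part of a matrix. We have
$$a_N(v):=\frac1N\sum_ja(v-v_j)=a(v-m)+\tau I-\Sigma.\tag{2.2}$$
In particular $N^{-1}\sum_ia_N(v_i)=2(\tau I-\Sigma)$. For both systems this gives
$$\mathcal Lm=0,\qquad\mathcal LT=-4d\,\Sigma^\circ,\qquad\mathcal L\theta=0.\tag{2.3}$$

The product rule is $\mathcal L(\phi\psi)=\phi\mathcal L\psi+\psi\mathcal L\phi+2\Gamma(\phi,\psi)$, where
$$\Gamma(\phi,\psi)=\frac1N\sum_{i,j}\nabla_i\psi\cdot a(v_i-v_j)(\nabla_i\phi-\kappa\nabla_j\phi).$$
For $\kappa=1$, the quantities $m$ and $\theta$ are constant along paths. For $\kappa=0$, (2.2) and the inequality $v\cdot a(v-w)v\le|v|^2|w|^2$ give
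$$\mathcal L\tau=-\frac{4\lambda}N\tau,\quad\Gamma(\tau,\tau)\le\frac{4\tau^2}N,\quad\Gamma(\theta,\theta)\le\frac{4\theta^2}N,\quad\Gamma(m_p,m_p)\le\frac{2\theta}N.\tag{2.4}$$

### 2.2. The limit process

By [17], $\mathcal E_t:=\int v\otimes v\,f_t=I+e^{-4dt}(\mathcal E_0-I)$, and
$$a*f_t=a+D_t,\qquad D_t=dI-\mathcal E_t.$$
For a unit vector $e$,
$$1=-\int(e\cdot v)(e\cdot\nabla f_0)\le(e\cdot\mathcal E_0e)^{1/2}K^{1/16}.$$
So $\mathcal E_t\ge\eta I$ with $\eta=K^{-1/8}$. Since $\operatorname{tr}\mathcal E_t=d$, we get $\eta I\le D_t\le dI$.

Fix $k\le N$ from now on. The density $f_t^{\otimes k}$ is the law of the diffusion $\bar X_t$ on $\mathbb R^{dk}$ with initial law $f_0^{\otimes k}$ and generator
$$L_t=\sum_{i\le k}\big[(a(v_i)+D_t):\nabla_i^2-2\lambda v_i\cdot\nabla_i\big].$$
With independent Brownian motions $\bar B$ and $W$, it solves
$$d\bar X^i=-2\lambda\bar X^idt+\sqrt2\sum_r\Omega_r\bar X^id\bar B^{ir}+\sqrt{2D_t}\,dW^i.\tag{2.5}$$
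Let $R_t$ be the block diagonal orthogonal matrix with $R_0=I$ and $dR^i=\sqrt2\sum_r\Omega_rR^id\bar B^{ir}-\lambda R^idt$. With $D_u$ acting on each block, variation of constants gives
$$\bar X_t=e^{-\lambda(t-s)}R_tR_s^{-1}\bar X_s+R_t\int_s^te^{-\lambda(t-u)}R_u^{-1}\sqrt{2D_u}\,dW_u.\tag{2.6}$$

Given $\bar B$, the last term is a centered Gaussian. Its covariance lies between $\varsigma^2I$ and $(d/\lambda)I$, where
$$\varsigma^2=\frac\eta\lambda\big(1-e^{-2\lambda(t-s)}\big).$$
The transition operator therefore has the form
$$P_{s,t}\psi(x)=\mathbb E\,\psi\big(e^{-\lambda(t-s)}Rx+Y+\varsigma G\big),\tag{2.7}$$
where $R$ is a random orthogonal matrix, $Y$ is a random vector, and $G$ is a standard Gaussian independent of $(R,Y)$.

Formula (2.6) also gives $\int|v|^{16}f_t\le C$. Since $D_t\to\lambda I$, it gives $\mathcal M_4(t)\to d(d+2)$.

### 2.3. Reduction to regular data

Call $f_0$ *regular* if it is the convolution of a compactly supported probability measure with an isotropic Gaussian. It suffices to prove the upper bounds for regular data.

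To see this, take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Multiply $f_0$ by $\chi(v/n)^{16}$, restore the mass, and convolve with a Gaussian of covariance $I/n$. Then translate and dilate to restore the normalization. The cutoff increases the integral in (H) by at most $o(1)$. By Jensen's inequality, convolution does not increase its gradient part. For large $n$, the new data thus satisfy (H) with constant $2K$. They converge to $f_0$ in $L^1$, and their second moments converge. The particle laws then converge in total variation, and the solutions of (1.1) converge weakly by (2.6). Relative entropy is jointly weakly lower semicontinuous, so the upper bounds pass to the limit.

Sections 4–6 assume that $f_0$ is regular. We explain why this justifies all differentiations and integrations by parts there.

For regular data, $|\partial^\gamma f_0|\le C_{\gamma,f_0}\langle v\rangle^{|\gamma|}f_0$. The density of $V_t$ is
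$$F(t,V)=\mathbb E\big[|\det M_t|^{-1}f_0^{\otimes N}(M_t^{-1}V)\big],$$
a positive Schwartz function of $V$. The ratio $(\partial_V^\gamma F/F)(t,V_t)$ is the conditional expectation, given $V_t$, of a variable bounded by a multiple of $|M_t^{-1}|^{|\gamma|}\langle V_0\rangle^{|\gamma|}$. It therefore has all moments. By the forward equation, the same holds when time derivatives are included.

Call a smooth function of $(t,V)$ *tame* if it and all its derivatives have all moments, locally uniformly in $t$. Tame functions form an algebra containing the polynomials and $\nabla\log F$. Put $X=(v_1,\dots,v_k)$. If $\Psi$ is a polynomial and $\partial^\gamma$ is a derivative in $(t,X)$, then
$$F_{N,k}^{-1}\,\partial^\gamma\!\int\Psi F\,dv_{k+1}\cdots dv_N=\mathbb E\big[\partial^\gamma(\Psi F)/F\mid X\big].$$
By the quotient rule, $\mathbb E[\Psi\mid X]$ is tame. For tame $\psi$, all derivatives of $\psi F$ are integrable in $V$, locally uniformly in $t$. We may therefore differentiate expectations and integrate by parts without boundary terms.

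## 3. Moments and fluctuations

This section does not use regularity. Put
$$\Delta=T-\mathcal E_t,\qquad\Phi=(m,\Delta).$$
A *mode* $\phi$ is a component of $m$, the scalar $\operatorname{tr}\Delta=\theta-d$, or an entry of $\Delta^\circ$. The components of $\Phi$ are linear combinations of modes. By (2.3) and $\dot{\mathcal E}_t=-4d\,\mathcal E_t^\circ$,
$$(\partial_t+\mathcal L)\phi=\omega(\zeta-\phi),\qquad|\zeta|\le|m|^2,\qquad|\nabla_j\phi|\le C\langle v_j\rangle/N.\tag{3.1}$$
For $m$ and $\operatorname{tr}\Delta$ we take $\omega=\zeta=0$. For an entry of $\Delta^\circ$ we have $\omega=4d$, and $\zeta$ is the corresponding entry of $(m\otimes m)^\circ$.

**Lemma 3.** *We have $\|V_t^1\|_{16}\le C$ and $\|m_t\|_{16}+\|\Phi_t\|_8\le C\varepsilon_t$.*

*Proof.* The first bound follows as in the appendix of [4]. Conservation of energy, or (2.4) with $t\le N$, gives $\mathbb E\theta_t^8\le C$. Since $\operatorname{tr}a_N(v)=\lambda(|v|^2-2v\cdot m+\theta)$ and $v\cdot a_N(v)v\le\theta|v|^2$,
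$$\mathcal L|v_1|^{16}\le-16\lambda|v_1|^{16}+16(\lambda+14)\theta|v_1|^{14}\le-|v_1|^{16}+C\theta^8.$$
Gronwall's lemma gives $\|V^1_t\|_{16}\le C$.

At time zero, MZ gives $\|m_0\|_{16}+\|\Phi_0\|_8\le CN^{-1/2}$. For $\kappa=1$, the quantities $m$ and $\theta$ are conserved. For $\kappa=0$ they are martingales, and (2.4) with BDG gives
$$\|m_t-m_0\|_{16}+\|\theta_t-\theta_0\|_8\le C\sqrt{t/N}.$$

For an entry $\phi$ of $\Delta^\circ$,
$$\phi_t=e^{-\omega t}\phi_0+\int_0^te^{-\omega(t-s)}(\omega\zeta_s\,ds+d\mathcal N_s).$$
The martingale $\mathcal N$ has quadratic variation rate $2\Gamma(\phi,\phi)\le CN^{-2}\sum_j\langle v_j\rangle^4$, whose $L^4$ norm is at most $C/N$. Also $\|\zeta_s\|_8\le C\varepsilon_t^2\le C\varepsilon_t$ for $s\le t$. BDG completes the proof. ∎

**Lemma 4.** *If $\xi_1,\dots,\xi_N$ are exchangeable real variables with average $\bar\xi$, and $p\ge2$, then*
$$\Big\|\sum_{j\le k}\xi_j\Big\|_p\le C_p\sqrt k\,\|\xi_1\|_p+k\|\bar\xi\|_p.$$

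*Proof.* Given their empirical measure, the first $k$ variables are a sample without replacement. By Hoeffding [12, Theorem 4], the expectation of a continuous convex function of their sum is at most the corresponding expectation for sampling with replacement. Apply this to $|\sum_{j\le k}(\xi_j-\bar\xi)|^p$, and then use MZ. ∎

## 4. The score of the particle system

Let $\rho=\nabla\log F$, with blocks $\rho_i=\nabla_i\log F$. To bound it for long times when $\kappa=0$, we need the empirical covariance to be nondegenerate.

**Lemma 5.** *Let $\kappa=0$, $N\ge400d$ and $1\le t\le N$. The smallest eigenvalue $\sigma_t$ of $\Sigma_t$ satisfies $\mathbb E\sigma_t^{-8}\le C$.*

*Proof.* Put $n=200d$.

*Step 1: the trace.* Let $\xi_1,\dots,\xi_N$ be independent real variables with densities bounded by $B$. Their empirical variance satisfies $\operatorname{var}\xi\ge(2N)^{-1}\sum_{l\le N/2}(\xi_{2l}-\xi_{2l-1})^2$. A ball of radius $r\sqrt{2N}$ in $\mathbb R^{\lfloor N/2\rfloor}$ has volume at most $(Cr)^{\lfloor N/2\rfloor}$. Since $N\ge2n$ and probabilities are at most one,
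$$\mathbb P(\operatorname{var}\xi\le r^2)\le(CBr)^n.\tag{4.1}$$

The first coordinate of $V_0^i$ has density at most $\|\nabla f_0\|_{L^1}\le C$. Hence (4.1) gives $\mathbb E\tau_0^{-16}\le C$. By (2.4), $\mathcal L\tau^p\le C_p\tau^p/N$ for every real $p$. Localization and Fatou's lemma then give
$$\mathbb E\tau_t^{-16}\le C,\qquad\mathbb E[\tau_u^n\mid V_s]\le C\tau_s^n\quad(s\le u\le s+1).\tag{4.2}$$

*Step 2: one direction.* Fix a unit vector $e$ and set $y=e\cdot\Sigma e$. As functions of $V$, both $\sqrt y$ and $\sqrt\tau$ are seminorms dominated by $|V|_*:=N^{-1/2}|V|$. Moreover,
$$|A_0V|_*^2=4\lambda^2\tau(V),\qquad\sum_\nu|A_\nu V|_*^2=4\lambda\tau(V).$$
For $0<r\le1/2$, put $\delta=r^{3/2}$, $s=t-\delta$, and
$$\tilde V=V_s+\sum_\nu A_\nu V_s\,(B^\nu_t-B_s^\nu).$$
Condition on $V_s$. The constants in BDG for Euclidean-valued martingales do not depend on the dimension. Using (4.2) and applying BDG twice, we obtain the conditional bounds
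$$\sup_{s\le u\le t}\big\||V_u-V_s|_*\big\|_n\le C\sqrt{\delta\tau_s},\qquad\big\||V_t-\tilde V|_*\big\|_n\le C\delta\sqrt{\tau_s}.$$

We estimate the conditional probability of the event $\{y_t\le r^2\tau_s\}$ in two cases.

If $y_s\ge\tau_s/2$, the event forces $|V_t-V_s|_*\ge c\sqrt{\tau_s}$. Its probability is at most $C\delta^{n/2}$.

If $y_s<\tau_s/2$, the variables $e\cdot\tilde V^i$ are independent Gaussians. By (2.2), their variances are at least $2\delta(\tau_s-y_s)\ge\delta\tau_s$. The event forces $y(\tilde V)\le4r^2\tau_s$ or $|V_t-\tilde V|_*\ge r\sqrt{\tau_s}$. By (4.1) and Markov's inequality, its probability is at most $C(r/\sqrt\delta)^n+C(\delta/r)^n$.

Both bounds are at most $Cr^{n/4}$. Also $\mathbb P(\tau_t\ge\tau_s/r)\le Cr^n$ by (4.2). Thus $\mathbb P(y_t\le r^3\tau_t)\le Cr^{n/4}$. Since $n/12>16d$, we get $\mathbb E(\tau_t/y_t)^{16d}\le C$, uniformly in $e$.

*Step 3: all directions.* Computing the volume of an ellipsoid in polar coordinates gives
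$$(\tau/\sigma)^{1/2}\le\det(\Sigma/\tau)^{-1/2}=\int_{S^{d-1}}\Big(\frac{\tau}{e\cdot\Sigma e}\Big)^{d/2}de,$$
where $de$ is the uniform probability measure. By Jensen's inequality, $\mathbb E(\tau_t/\sigma_t)^{16}\le C$. Combine this with (4.2) by Cauchy–Schwarz. ∎

**Proposition 6.** *For both systems, $\|\rho_i\|_{16}\le C$. If $\kappa=1$ and $J\subset\{1,\dots,N\}$ has at most $k$ elements, then*
$$\Big\|\sum_{j\in J}\rho_j\Big\|_8+\Big\|\sum_{j\in J}(v_j\otimes\rho_j+I)\Big\|_8\le C\sqrt k.\tag{4.3}$$

*Proof.* Put $S_0^i=\nabla\log f_0(V_0^i)$ and $S_t=(M_t^{-1})^{\mathsf T}S_0$. The pairs $(V_t^i,S_t^i)$ are exchangeable. For a vector field $Y\in C_c^\infty(\mathbb R^{dN};\mathbb R^{dN})$ and an invertible matrix $M$,
$$\operatorname{div}\big[M^{-1}Y(M\,\cdot)\big]=(\operatorname{div}Y)(M\,\cdot).\tag{4.4}$$
Integrating by parts in $V_0$ gives $\mathbb E\operatorname{div}Y(V_t)=-\mathbb E[Y(V_t)\cdot S_t]$. Equivalently,
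$$\rho(t,V_t)=\mathbb E[S_t\mid V_t].\tag{4.5}$$

*Case $\kappa=1$.* Here $S_t=M_tS_0$ also solves (2.1). The first part of the proof of Lemma 3 did not use the normalization, so $\|S_t^1\|_{16}\le C$. This bounds $\rho_i$ by (4.5).

The average $\bar S=N^{-1}\sum_jS^j$ is conserved, and $\|\bar S\|_{16}\le CN^{-1/2}$ by MZ. Consider also
$$Q=I+\frac1N\sum_jV^j\otimes S^j.$$
Since $\int v\otimes\nabla f_0=-I$, MZ gives $\|Q_0\|_8\le CN^{-1/2}$. Define $\mathcal C(A)=\sum_r[\Omega_r,[\Omega_r,A]]$ on $d\times d$ matrices, with brackets denoting commutators.

The noise field indexed by $(i,j,r)$, without its factor $\sqrt{2/N}$, sends $Q$ to $N^{-1}[\Omega_r,Q^{ij}]$, where $Q^{ij}=(V^i-V^j)\otimes(S^i-S^j)$. It sends $Q^{ij}$ to $2[\Omega_r,Q^{ij}]$. Since $\sum_{i<j}Q^{ij}=N^2(Q-I-m\otimes\bar S)$ and $\mathcal C(I)=0$, Itô's formula gives
$$dQ=2\,\mathcal C(Q-m\otimes\bar S)\,dt+\frac{\sqrt2}{N^{3/2}}\sum_{i<j}\sum_r[\Omega_r,Q^{ij}]\,dB^{ijr}.$$

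Each map $[\Omega_r,\cdot]$ is skew-adjoint for the Frobenius product. Hence $\mathcal C$ is symmetric and nonpositive, and the ranges of these maps are orthogonal to $\ker\mathcal C$. The component of $Q$ in $\ker\mathcal C$ is therefore conserved. The orthogonal component is damped at a positive rate depending only on $d$.

We have $\|m\otimes\bar S\|_8\le C/N$, and the quadratic variation rate of $Q$ has $L^4$ norm at most $C/N$. Variation of constants and BDG give $\sup_t\|Q_t\|_8\le CN^{-1/2}$.

Lemma 4, applied to each entry, now proves (4.3) with $S^j$ in place of $\rho_j$. Conditioning on $V_t$ and using (4.5) gives (4.3).

*Case $\kappa=0$, $t\le400d$.* Since $\sum_\nu A_\nu^2=A_0$, we have $dS=-\sum_\nu A_\nu^{\mathsf T}S\,dB^\nu$. The quadratic variation rate of the martingale $S^1$ has trace
$$\frac{2\lambda}N\sum_{j\ne1}\big(|S^1|^2+|S^j|^2\big).$$
Itô's formula and exchangeability give $\mathbb E|S_t^1|^{16}\le Ce^{Ct}$, which suffices.

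*Case $\kappa=0$, $400d<t\le N$.* We use a Bismut formula for the divergence, in the spirit of [5]. On $[t-1,t]$ define
$$d\Xi^i=\frac12a_N(V^i)^{-1}\sqrt{\frac2N}\sum_{j\ne i}\sum_r\Omega_r(V^i-V^j)\,dB^{ijr}.$$
This is well defined by Lemma 5, because $a_N\ge\sigma I$ by (2.2). The covariation matrix of $\Xi$ and $V$ has rate $I_{dN}$. The quadratic variation rate of $\Xi^1$ has trace at most $d/(2\sigma)$.

Let $\tilde S$ solve
$$d\tilde S=-\sum_\nu A_\nu^{\mathsf T}\tilde S\,dB^\nu-d\Xi,\qquad\tilde S_{t-1}=0.$$
As in the previous case,
$$\frac d{ds}\mathbb E|\tilde S_s^1|^{16}\le C\,\mathbb E|\tilde S_s^1|^{16}+C\,\mathbb E\sigma_s^{-8}.$$
Lemma 5 gives $\|\tilde S^1_t\|_{16}\le C$.

It remains to prove (4.5) for $\tilde S_t$. Put $Y_s(V)=\mathbb E[M_{t-s}^{-1}Y(M_{t-s}V)]$, a bounded smooth field with bounded spatial derivatives. The function $Y_s(V)\cdot S$ solves the backward Kolmogorov equation of the pair $(V,S)$, and it is linear in $S$. So when Itô's formula is applied to $Y_s(V_s)\cdot\tilde S_s$, the only drift comes from the covariation of $V$ and $-\Xi$. This drift equals $-\operatorname{div}Y_s(V_s)$. By (4.4) and the Markov property,
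$$\mathbb E[Y(V_t)\cdot\tilde S_t]=-\int_{t-1}^t\mathbb E\operatorname{div}Y_s(V_s)\,ds=-\mathbb E\operatorname{div}Y(V_t).$$
Hence $\rho(t,V_t)=\mathbb E[\tilde S_t\mid V_t]$. ∎

## 5. The fluctuation seen by $k$ particles

Write $X_t=(V_t^1,\dots,V_t^k)$. Let
$$a(x,y)=(x\cdot y)I-\tfrac12(x\otimes y+y\otimes x)$$
be the polarization of $a$. Then
$$\alpha(v,\Phi):=a_N(v)-a(v)-D_t=-2a(v,m)+(\operatorname{tr}\Delta)I-\Delta.$$
This is linear in $\Phi$ and affine in $v$, so $|\alpha(v,\Phi)|\le C\langle v\rangle|\Phi|$.

Put $\alpha_i=\alpha(v_i,\Phi)$ and $c_{ij}=a(v_i,v_i-v_j)$. The matrices $c_{ij}$ are symmetric, and $c_{ij}+c_{ji}=a(v_i-v_j)$. For $\psi=\psi(X)$ we therefore have
$$(\mathcal L-L_t)\psi=\sum_{i\le k}\big[\alpha_i:\nabla_i^2\psi+2\lambda m\cdot\nabla_i\psi\big]-\frac{2\kappa}N\sum_{\substack{i,j\le k\\i\ne j}}c_{ij}:\nabla_i\nabla_j\psi.\tag{5.1}$$

**Lemma 7.** *There is a tame $\mathbb R^{dk}$-valued function $U$, and for each mode $\phi$ a tame $\mathbb R^{dk}$-valued function $Z$, such that for all tame $\psi(t,X)$,*
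$$\frac d{dt}\mathbb E\psi=\mathbb E\big[(\partial_t+L_t)\psi+U\cdot\nabla\psi\big],\tag{5.2}$$
$$\frac d{dt}\mathbb E[\phi\psi]=\mathbb E\big[\phi(\partial_t+L_t)\psi+(\phi U+Z)\cdot\nabla\psi+\omega(\zeta-\phi)\psi\big].\tag{5.3}$$
*They satisfy $\|U\|_4\le C\sqrt k\,\varepsilon_t$ and $\|Z\|_4\le C\sqrt k/N$.*

*Proof.* Multiply (5.1) by $F$ and integrate by parts once: in $v_i$ for the term containing $\alpha_i$, and in $v_j$ for the term containing $c_{ij}$. Including its dependence through $\Phi$, the divergence of $\alpha_i$ in $v_i$ is $N^{-1}\sum_jb(v_i-v_j)-b(v_i)=\lambda m$. This gives (5.2) with
$$U_i=-\alpha_i\rho_i+\lambda m+U_i^\times,\qquad U_i^\times=\frac{2\kappa}N\sum_{j\le k,\ j\ne i}\big(c_{ij}\rho_j+\operatorname{div}_jc_{ij}\big).$$
Since $c_{ij}$ is affine in $v_j$,
$$c_{ij}\rho_j+\operatorname{div}_jc_{ij}=a(v_i)\rho_j-\sum_{p,q}(v_j\otimes\rho_j+I)_{pq}\,a(v_i,e_p)e_q.$$
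Thus (4.3) and Lemma 3 give
$$\|U_i^\times\|_4\le C\sqrt k/N\le C\varepsilon_t.\tag{5.4}$$
Also $\|\alpha_i\rho_i\|_4\le C\|\langle v_i\rangle\|_{16}\|\Phi\|_8\|\rho_i\|_{16}\le C\varepsilon_t$. The bound on $U$ follows from $\|U\|_4^2\le\sum_{i\le k}\|U_i\|_4^2$.

For (5.3), use the product rule and (3.1), and repeat the integration by parts with $\phi F$ in place of $F$. The terms containing a derivative of $\phi$ are
$$Z_i=\frac2N\sum_ja(v_i-v_j)(\nabla_i\phi-\kappa\nabla_j\phi)-\alpha_i\nabla_i\phi+\frac{2\kappa}N\sum_{j\le k,\ j\ne i}c_{ij}\nabla_j\phi.$$
By (3.1), $|Z_i|\le CN^{-1}\big(\langle v_i\rangle^3+N^{-1}\sum_j\langle v_j\rangle^3\big)$. Hence $\|Z_i\|_4\le C/N$. ∎

Fix a mode $\phi$, and define $h_t$ by $h_t(X_t)=\mathbb E[\phi_t\mid X_t]$.

**Proposition 8.** $\ \|h_t\|_{8/3}\le C\sqrt k\,\varepsilon_t^2$.

*Proof.* Fix $t>0$ and put $p=8/3$. We interpolate between the two dynamics. For $s<t$, run the particle system until time $s$, and then run the first $k$ particles with the limit dynamics until time $t$. The result is
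$$\hat X_s=e^{-\lambda(t-s)}RX_s+Y+\varsigma G,$$
where $(R,Y,G)$ is as in (2.7) and independent of the particles.

Let $\pi_s(x,z)$ be the transition density of $P_{s,t}$. By (2.7), it is positive and smooth, with bounded derivatives in $x$ for $s$ away from $t$. It solves $(\partial_s+L_s)\pi_s=0$ in $x$. Define
$$\mu_s(z)=\mathbb E\,\pi_s(X_s,z),\qquad g_s(z)=\mathbb E[\phi_s\pi_s(X_s,z)],\qquad q_s=g_s/\mu_s.$$
Then $\mu_s$ is the density of $\hat X_s$, and $q_s(\hat X_s)=\mathbb E[\phi_s\mid\hat X_s]$. By Lemma 3,
$$\|q_s\|_{L^8(\mu_s)}\le C\varepsilon_t.\tag{5.5}$$

Let $\xi$ be an $\mathbb R^{dk}$-valued function of $V_s$. Gaussian integration by parts in (2.7) gives
$$\mathbb E[\xi\cdot\nabla P_{s,t}\psi(X_s)]=\ell(t-s)\,\mathbb E\big[(R\xi\cdot G)\,\psi(\hat X_s)\big],\qquad\ell(u)=\frac{\sqrt{\lambda/\eta}}{\sqrt{e^{2\lambda u}-1}}.$$
Given $(R,\xi)$, the variable $R\xi\cdot G$ is a centered Gaussian with variance $|\xi|^2$. Conditional Jensen's inequality therefore yields, for $1\le r\le4$,
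$$\Big\|\frac{\mathbb E[\xi\cdot\nabla_x\pi_s(X_s,\cdot)]}{\mu_s}\Big\|_{L^r(\mu_s)}\le C\ell(t-s)\|\xi\|_r.\tag{5.6}$$
The constant does not depend on $k$, and $\int_0^\infty\ell(u)\,du\le C$.

Apply (5.2) and (5.3) to $\psi=\pi_s(\cdot,z)$. This gives
$$\partial_s\mu_s=u_s\mu_s,\qquad\partial_sg_s=(w_s-\omega q_s)\mu_s,$$
where
$$u_s\mu_s=\mathbb E[U\cdot\nabla_x\pi_s],\qquad w_s\mu_s=\mathbb E[(\phi U+Z)\cdot\nabla_x\pi_s+\omega\zeta\pi_s].$$
Since $1/p=1/8+1/4$, Lemmas 3 and 7 and (5.6) give
$$\|u_s\|_{L^4(\mu_s)}\le C\ell(t-s)\sqrt k\,\varepsilon_t,\qquad\|w_s\|_{L^p(\mu_s)}\le C\big(\ell(t-s)\sqrt k+\omega\big)\varepsilon_t^2.$$

Set $y_s=\|q_s\|_{L^p(\mu_s)}$, so that $y_s^p=\int|g_s|^p\mu_s^{1-p}$. Pointwise in $z$,
$$\partial_s\big(|g|^p\mu^{1-p}\big)=\big[p|q|^{p-2}q\,(w-\omega q)-(p-1)|q|^pu\big]\mu.$$
By Hölder's inequality, the right side is integrable in $(s,z)$. Hence $y_s^p$ is absolutely continuous. Writing $|q|^p|u|=|q|^{p-1}|qu|$ and using (5.5) to bound $qu$ in $L^p(\mu_s)$, we get
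$$\frac d{ds}y_s^p\le p\,y_s^{p-1}\Big[-\omega y_s+C\big(\ell(t-s)\sqrt k+\omega\big)\varepsilon_t^2\Big].$$
Since $\ell$ is integrable and $\omega\int_0^se^{-\omega u}du\le1$, it follows that
$$y_s\le y_0+C\sqrt k\,\varepsilon_t^2\qquad(s<t).$$

At time zero, $\phi_0=N^{-1}\sum_j\varphi(V_0^j)$ for a polynomial $\varphi$ of degree at most two with $\int\varphi f_0=0$. Given $X_0$, the variable $\hat X_0$ is independent of $V_0$. By Jensen's inequality and MZ,
$$y_0\le\|\mathbb E[\phi_0\mid X_0]\|_p=\frac1N\Big\|\sum_{j\le k}\varphi(V_0^j)\Big\|_p\le\frac{C\sqrt k}N.$$

Thus, for $\psi\in C_c^\infty$, $s<t$ and the conjugate exponent $p'$,
$$\big|\mathbb E[\phi_sP_{s,t}\psi(X_s)]\big|\le C\sqrt k\,\varepsilon_t^2\,\big(\mathbb E\,P_{s,t}|\psi|^{p'}(X_s)\big)^{1/p'}.$$
Let $s\uparrow t$ and conclude by duality. ∎

Put $\Lambda=k^{-1}\sum_{i\le k}\langle v_i\rangle^2$.

**Proposition 9.** *For every interval $\mathcal I\subset[0,t]$ of length at most one,*
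$$\int_{\mathcal I}\mathbb E\big[\Lambda|\nabla h_s|^2\big]\,ds\le Ck\,\varepsilon_t^4.$$

*Proof.* We differentiate the identity $\mathbb E[\Lambda h^2]=2\mathbb E[\phi\Lambda h]-\mathbb E[\Lambda h^2]$. On the right, use (5.3) with $\psi=\Lambda h$ and (5.2) with $\psi=\Lambda h^2$. In front of a function of $X$, the factor $\phi$ may be replaced by $h$. In particular, the terms containing $\partial_sh$ cancel. Moreover,
$$2hL_s(\Lambda h)-L_s(\Lambda h^2)=h^2L_s\Lambda-2\Lambda\sum_{i\le k}\nabla_ih\cdot(a(v_i)+D_s)\nabla_ih,$$
and $L_s\Lambda\le2\lambda d$. Therefore
$$\begin{aligned}\frac d{ds}\mathbb E[\Lambda h^2]+2\eta\,\mathbb E[\Lambda|\nabla h|^2]\le\mathbb E\Big[&2\lambda dh^2+2\Lambda\nabla h\cdot\big((\phi-h)U+Z\big)\\&+h\nabla\Lambda\cdot\big((2\phi-h)U+2Z\big)+2\omega\Lambda h(\zeta-h)\Big].\end{aligned}$$

Put $\mathcal R=(|\phi|+|h|)|U|+|Z|+|\zeta|+|h|$. Jensen's inequality gives $\|h\|_8\le\|\phi\|_8$. So Lemmas 3 and 7, with Proposition 8 for the last summand, give $\|\mathcal R\|_{8/3}\le C\sqrt k\,\varepsilon_t^2$. Using $|\nabla\Lambda|\le2\Lambda$ and Young's inequality, we obtain
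$$\frac d{ds}\mathbb E[\Lambda h^2]+\eta\,\mathbb E[\Lambda|\nabla h|^2]\le C\,\mathbb E[\Lambda\mathcal R^2]\le C\|\Lambda\|_4\|\mathcal R\|_{8/3}^2\le Ck\varepsilon_t^4.$$
Also $\mathbb E[\Lambda h^2]\le\mathbb E[\Lambda\mathcal R^2]\le Ck\varepsilon_t^4$ at each time $s\le t$. Integrate over $\mathcal I$. ∎

## 6. Proof of the upper bounds

The limit dynamics forgets a perturbation exponentially fast. We express this in entropy by postponing the perturbation to the last unit of time. This is a version of coupling by change of measure [1].

We use two standard results.

* **Superposition principle** [16, Theorem 2.5]. Let $(\nu_s)$ be a weakly continuous probability solution of a Fokker–Planck equation on $[0,t]$. Suppose its Borel drift and diffusion coefficients are integrable against $\nu_s\,ds$. Then $(\nu_s)$ is the family of marginals of a solution of the corresponding martingale problem.
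* **Föllmer's inequality** [15, Proposition 1]. If $W$ is a Brownian motion and $u$ is progressively measurable for the same filtration, then on $[0,t]$ the law of $W+\int_0^\cdot u_s\,ds$ has entropy at most $\frac12\mathbb E\int_0^t|u_s|^2ds$ relative to Wiener measure.

**Lemma 10.** *Let $(\nu_s)_{0\le s\le t}$ be weakly continuous probability measures on $\mathbb R^{dk}$ with bounded second moments and $\nu_0=f_0^{\otimes k}$. Suppose that a Borel vector field $\beta$ satisfies*
$$\frac d{ds}\int\psi\,d\nu_s=\int(L_s\psi+\beta_s\cdot\nabla\psi)\,d\nu_s\qquad(\psi\in C_c^\infty).$$
*If $\int_{\mathcal I}\int|\beta_s|^2d\nu_s\,ds\le\Theta$ for every interval $\mathcal I\subset[0,t]$ of length at most one, then $H(\nu_t\,|\,f_t^{\otimes k})\le C\Theta$.*

*Proof.* The superposition principle, together with the equivalence of martingale problems and weak solutions, gives a process $X'$ with marginals $\nu_s$ that solves (2.5) with the added drift $\beta_s(X'_s)$. Abbreviate this drift by $\beta_s$. As in (2.6),
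$$X_t'=e^{-\lambda t}R_t\Big(X_0'+\int_0^te^{\lambda s}R_s^{-1}\big(\sqrt{2D_s}\,dW_s+\beta_s\,ds\big)\Big).\tag{6.1}$$

If $t\le1$, put $u=\beta$. Otherwise put $u_s=0$ for $s<t-1$, and
$$u_s=\beta_s+e^{-\lambda s}R_s\int_0^{t-1}e^{\lambda r}R_r^{-1}\beta_r\,dr\qquad(t-1\le s\le t).$$
The process $u$ is progressively measurable, and (6.1) is unchanged when $\beta$ is replaced by $u$. Since $R$ is orthogonal, Cauchy–Schwarz gives
$$\mathbb E\int_0^t|u_s|^2ds\le2\Theta+\frac2\lambda\int_0^{(t-1)_+}e^{-\lambda(t-1-r)}\,\mathbb E|\beta_r|^2dr\le C\Theta.$$

Let $\tilde W=W+\int_0^\cdot(2D_s)^{-1/2}u_s\,ds$. Apply Föllmer's inequality to the Brownian motion $(\bar B,W)$, conditionally on $X_0'$. The law of $(X_0',\bar B,\tilde W)$ then has entropy at most $C\Theta$ relative to that of $(X_0',\bar B,W)$.

In particular, the first law is absolutely continuous with respect to the second. So (2.6) with $s=0$ defines the same measurable map under both laws. It sends the first triple to $X_t'$, and the second to a variable with law $f_t^{\otimes k}$. Relative entropy does not increase under a measurable map. ∎

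We apply Lemma 10 to $\nu_s=F_{N,k}(s)$ with two choices of drift.

First, (5.2) allows $\beta=\mathbb E[U\mid X]$. By Lemma 7,
$$H_{N,k}(t)\le Ck\,\varepsilon_t^2.\tag{6.2}$$

For the second choice, we condition before integrating by parts. Put $\hat\Phi=(\hat m,\hat\Delta)=\mathbb E[\Phi\mid X]$ and $\hat\alpha_i=\alpha(v_i,\hat\Phi)$. The first sum in (5.1) is linear in $\Phi$, with coefficients depending only on $X$. Its expectation is therefore unchanged when $\Phi$ is replaced by $\hat\Phi$. Integrating by parts after this replacement gives (5.2) with $U$ replaced by
$$\tilde U_i=-\hat\alpha_i\rho_i-\operatorname{div}_i\hat\alpha_i+2\lambda\hat m+U_i^\times.$$
We have
$$|\tilde U_i|\le C\big(1+\langle v_i\rangle|\rho_i|\big)|\hat\Phi|+C\langle v_i\rangle|\nabla_i\hat\Phi|+|U_i^\times|.$$

For the first term, use $\|\langle v_i\rangle\rho_i\|_8\le C$ and Hölder's inequality with $1/8+3/8=1/2$. For the second, use $\langle v_i\rangle^2\le k\Lambda$. For the third, use (5.4). Summing over $i\le k$,
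$$\mathbb E|\tilde U|^2\le Ck\|\hat\Phi\|_{8/3}^2+Ck\,\mathbb E\big[\Lambda|\nabla\hat\Phi|^2\big]+Ck^2/N^2.$$
By Propositions 8 and 9, the integral of the right side over any interval in $[0,t]$ of length at most one is at most $Ck^2\varepsilon_t^4$. Lemma 10 with $\beta=\mathbb E[\tilde U\mid X]$ gives
$$H_{N,k}(t)\le Ck^2\varepsilon_t^4.\tag{6.3}$$

By Section 2.3, (6.2) and (6.3) hold for all data satisfying (H). They are the upper bounds in Theorems 1 and 2. ∎

## 7. Proof of the lower bounds

Here $f_0$ is any datum satisfying (H), and $k\ge2$. For probability densities $\mu,\nu$, we have $H(\mu|\nu)\ge\int(\sqrt\mu-\sqrt\nu)^2$. Cauchy–Schwarz then gives
$$\Big(\int\psi\,(\mu-\nu)\Big)^2\le2H(\mu|\nu)\int\psi^2(\mu+\nu).\tag{7.1}$$

### 7.1. The Nanbu-type system

Let $1\le t\le N$, and recall that $x=k\varepsilon_t^2$. By (2.3) and (2.4), $\mathbb E\theta_t=d$ and $\mathbb E\tau_t=d(1-1/N)e^{-4\lambda t/N}$. Since $|m|^2=\theta-\tau$, exchangeability gives
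$$\mathbb E|m_t|^2\ge c\varepsilon_t^2,\qquad\mathbb E[V_t^1\cdot V_t^2]=d\big(1-e^{-4\lambda t/N}\big)\ge c\varepsilon_t^2.\tag{7.2}$$

*The quadratic regime.* Take $\psi=k^{-1}|\sum_{i\le k}v_i|^2$. Its means under $F_{N,k}(t)$ and $f_t^{\otimes k}$ differ by $(k-1)\mathbb E[V_t^1\cdot V_t^2]\ge cx$. Its second moments under both laws are at most $C(1+x^2)$, by Lemmas 3 and 4 and MZ. Thus (7.1) gives
$$H_{N,k}(t)\ge\frac{cx^2}{1+x^2}.\tag{7.3}$$

*The linear regime.* For regular data, Proposition 8 with $k=1$ gives
$$\big|\mathbb E[m_t\cdot\varphi(V_t^1)]\big|\le C\varepsilon_t^2\|\varphi(V_t^1)\|_2\tag{7.4}$$
for bounded measurable vector fields $\varphi$. This passes to all data satisfying (H), because the approximating laws of Section 2.3 converge in total variation with $\|m_t\|_{16}$ bounded. By density, it holds for all square-integrable $\varphi$.

For $B>0$, let $\chi(v)=v\mathbf 1_{\{|v|\le B\}}$. Exchangeability gives $\mathbb E[m_t\cdot V_t^1]=\mathbb E|m_t|^2$. Apply (7.4) to $\varphi(v)=v-\chi(v)$, whose $L^2$ norm is at most $C/B$. By (7.2), we can fix $B=B(d,K)$ so that
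$$\mathbb E[m_t\cdot\chi(V_t^1)]\ge c\varepsilon_t^2.$$

Put $Y=k^{-1/2}\sum_{i\le k}\big(\chi(v_i)-\int\chi f_t\big)$. Since $\mathbb Em_t=0$, we have $\mathbb E[m_t\cdot Y]\ge c\sqrt k\,\varepsilon_t^2$. As $\|m_t\|_2\le C\varepsilon_t$, Cauchy–Schwarz gives $\mathbb E|Y|^2\ge cx$.

Under $f_t^{\otimes k}$, the summands of $Y$ are independent, centered and bounded. Hoeffding's inequality gives $c_0=c_0(d,K)>0$ with $\int e^{c_0|Y|^2}f_t^{\otimes k}\le2$. The variational inequality for relative entropy then yields
$$H_{N,k}(t)\ge c_0\,\mathbb E|Y|^2-\log2\ge cx-\log2.\tag{7.5}$$

Use (7.5) when $x$ exceeds a sufficiently large constant, and (7.3) otherwise. This proves $H_{N,k}(t)\ge c\min\{x,x^2\}$ and completes Theorem 1. ∎

### 7.2. Kac's system

Put $\xi_i=|v_i|^2-d$. Conservation of energy makes $\mathbb E(\sum_{i\le N}\xi_i)^2$ constant in time. By exchangeability and independence at time zero,
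$$\mathbb E[\xi_1\xi_2]=\frac{\mathcal M_4(0)-\mathbb E|V_t^1|^4}{N-1}.$$
Apply (7.1) with one particle and $\psi=|v|^4$. The upper bound already proved gives $\big|\mathbb E|V_t^1|^4-\mathcal M_4(t)\big|\le C/N$.

Now take
$$\psi=\Big(\sum_{i\le k}\xi_i\Big)^2-\sum_{i\le k}\xi_i^2.$$
Its mean is $k(k-1)\mathbb E[\xi_1\xi_2]$ under $F_{N,k}(t)$, and zero under $f_t^{\otimes k}$. Its second moments under both laws are at most $Ck^2$, by Lemmas 3 and 4 and MZ. Hence (7.1) gives
$$H_{N,k}(t)\ge ck^2\big(\mathbb E[\xi_1\xi_2]\big)^2\ge c\,\frac{k^2}{N^2}\Big(|\mathcal M_4(t)-\mathcal M_4(0)|-\frac CN\Big)_+^2.$$
This completes Theorem 2. ∎
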